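\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\iff}{\Leftrightarrow}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}

\title{Transitive Closures of Octagonal Relations in PTIME:
A Short Proof by Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kone\v{c}n\'{y} proved that the transitive closure of an octagonal
relation can be computed in polynomial time as a formula of existential
Presburger arithmetic. We give a short, self-contained proof. Its key
step is that, along a suitable arithmetic progression, the tightest
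bounds on the powers of a difference bounds relation are concave
functions of the exponent. The proof uses no normal forms of paths, no
path schemes and no automata.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We present a short proof that {\em difference bounds} and {\em
octagonal} relations can be accelerated in polynomial time. A difference
bounds (DB) relation links the current values $\x$ of some integer
variables to their next values $\x'$ by inequalities $u-v\leq\alpha$,
where $u,v\in\x\cup\x'$ and $\alpha\in\zed$. An octagonal relation may
use any inequalities $\pm u\pm v\leq\alpha$. Such relations are a
standard model of loop bodies in program verification.

To accelerate a relation $R$ is to find a {\em closed form}: a formula
$\widehat{R}(k,\x,\x')$ that defines the power $R^n$ whenever $k$ is set
to $n\geq 1$. The transitive closure is then defined by
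$\exists k\geq 1\,.\,\widehat{R}$. The theorem we prove is due to
Kone\v{c}n\'{y} \cite{konecny}: for octagonal $R$, a closed form in
existential Presburger arithmetic can be computed in polynomial time.

The power $R^n$ of a DB relation is described by minimal-weight paths in
a graph made of $n$ copies of $R$. These paths may turn around many
times, and the proof in \cite{konecny} works to bring them into a normal
form. We leave their shape alone and only compare their weights for
nearby values of $n$. The resulting algorithm computes polynomially many
powers of $R$ by repeated squaring and extrapolates linearly from two of
them.

\subsubsection{Overview}

Section~\ref{sec:db} recalls how DB relations are represented by graphs.
In Section~\ref{sec:pumping}, we take a path in the graph of $R^n$ and
either erase or double a few of its loops. This yields paths for
$R^{n-c}$ and $R^{n+c}$ whose average weight is that of the original.
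Hence the bounds that define $R^p,R^{2p},R^{3p},\dots$ are concave in
the exponent, for an explicit $p$.

Section~\ref{sec:closed} combines concavity with the identity
$R^{s+t}=R^s\circ R^t$ to show that these bounds are affine beyond an
explicit threshold. Both $p$ and the threshold are exponentially large.
This does no harm, because a small formula can guess the binary digits
of an exponentially large exponent.

Section~\ref{sec:oct} reduces octagonal relations to DB relations by
rounding each state of a half-integer run toward the state before it. We
conclude in Section~\ref{sec:concl}. The proofs not given in the text
are in the appendices. The only result we use without proof is that
shortest paths and negative cycles can be found in polynomial time.

\subsubsection{Related work}

Presburger definability of the transitive closure was shown in
\cite{cj98,bil09} for DB relations and in \cite{bgi09} for octagonal
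ones. The closest work to ours is \cite{konecny}, whose setting and
terminology we adopt. Its proof balances the relation, normalizes paths
by removing long corners, reduces to one-directional relations, and
enumerates path schemes for those. It also imports from \cite{bik14} a
lemma on path schemes and an exponential bound on the first inconsistent
power of an octagonal relation. None of these ingredients is used here.

Bozga, Iosif and Kone\v{c}n\'{y} proved that the powers of these
relations are ultimately periodic \cite{bik10}, with a simply
exponential prefix and period \cite{bik14}. The latter proof relies on
zigzag automata and on bounding the changes of direction of paths.
Lemma~\ref{lem:affine} below is a version of their result, and the use
of repeated squaring also comes from \cite{bik14}. To our knowledge, the
derivation from concavity is new.

Erasing and repeating loops, and guessing an exponent in binary, are
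standard devices. For one-directional relations, whose powers are
tropical matrix powers, eventual concavity also follows from Nachtigall's
expansion \cite{nachtigall}. The encoding of octagons by DB constraints
is Min\'e's \cite{mine}. Rounding a half-integer solution toward an
integer one is an idea of Hochbaum, Megiddo, Naor and Tamir \cite{hmnt}.
Lemma~\ref{lem:oct} applies it along a run, and thereby avoids the
consistency hypothesis in the corresponding lemma of
\cite{bik13,konecny}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary Definitions}

Fix integer variables $\x=(x_1,\dots,x_N)$, $N\geq 1$. The tuples
$\x',\y,\z_j,\x^{(t)}$ are disjoint copies of $\x$. We identify a
formula $R(\x,\x')$ with the relation it defines on $\zed^N$, and call
it {\em consistent} if that relation is non-empty. A {\em run} of length
$n$ is a sequence $\nu_0,\dots,\nu_n\in\zed^N$ with
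$(\nu_t,\nu_{t+1})\in R$ for all $t<n$. The power $R^n$ consists of the
pairs $(\nu_0,\nu_n)$ arising in this way, so $R^0$ is the identity. If
$R^n$ is consistent, so are all smaller powers.

A formula of {\em existential Presburger arithmetic} is built from
linear inequalities with integer coefficients using $\wedge$, $\vee$ and
$\exists$. Integers are written in binary, in inputs as well as outputs.
A finite or infinite sequence $g(1),g(2),\dots$ of integers is {\em
concave} if its increments $g(m+1)-g(m)$ are non-increasing. Sums of
concave sequences are concave, and so are equally spaced subsequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Difference Bounds Relations}\label{sec:db}

\begin{definition}
A {\em DB constraint} is a finite conjunction of atoms $u-v\leq\alpha$,
with $u,v$ variables and $\alpha\in\zed$. A {\em DB relation} is a
relation given by a DB constraint over $\x\cup\x'$.
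\end{definition}

The {\em constraint graph} of a DB constraint has the variables as
vertices and one edge $u\to v$ of weight $\alpha$ for each atom
$u-v\leq\alpha$. Parallel edges are allowed. Paths may repeat vertices;
a path or cycle is {\em elementary} if it enters no vertex twice and,
unless it is a cycle, does not return to its first vertex. We write
$\omega(\rho)$ for the weight of a path $\rho$. In the absence of
negative cycles, $\dist(u,v)$ is the least weight of a path from $u$ to
$v$, or $\infty$ if there is none. When finite, it is attained by an
elementary path. Atoms with bound $\infty$ are always omitted. The next
proposition is classical.

\begin{proposition}\label{prop:db}
A DB constraint $\phi$ is consistent if and only if its graph has no
negative cycle. In that case, $\dist(u,v)$ is the supremum of $u-v$ over
the solutions of $\phi$, and the projection of $\phi$ on any set $U$ of
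variables is defined by $\bigwedge_{u,v\in U}u-v\leq\dist(u,v)$.
\end{proposition}

\subsubsection{Unfoldings}

Let $R$ be a DB relation and let $W\geq 1$ bound the absolute values of
its constants. For $n\geq 1$, the {\em unfolding} $\G^n$ is the
constraint graph of $\bigwedge_{t=0}^{n-1}R(\x^{(t)},\x^{(t+1)})$. The
vertices $\x^{(t)}$ have {\em position} $t$, and the edges that come
from $R(\x^{(t)},\x^{(t+1)})$ have {\em index} $t$. The ends of such an
edge have positions in $\{t,t+1\}$. {\em Shifting} it by $j$ adds $j$ to
its index and to these positions and keeps its weight. The shifted edge
belongs to $\G^{m}$ exactly when $0\leq t+j<m$.

In each $\G^n$ we use the names $\x$ and $\x'$ for the {\em extremal}
vertices $\x^{(0)}$ and $\x^{(n)}$. If $R^n$ is consistent, let
$d_n(u,v)$ be the distance in $\G^n$ between extremal vertices $u,v$. By
Proposition~\ref{prop:db},
\begin{equation}\label{eq:power}
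R^n(\x,\x')\;\iff\;\bigwedge_{u,v\in\x\cup\x'}u-v\leq d_n(u,v).
\end{equation}

\subsubsection{Composition}

For consistent $R^s$ and $R^t$, let $\Hg_{s,t}$ be the constraint graph
of $R^s(\x,\y)\wedge R^t(\y,\x')$, with both conjuncts written as in
\eqref{eq:power}. It has just $3N$ vertices. The projection of this
constraint on $\x\cup\x'$ is $R^{s+t}$, so Proposition~\ref{prop:db}
gives the first part of the following lemma.

\begin{lemma}\label{lem:powers}
{\rm(i)} $R^{s+t}$ is consistent if and only if $\Hg_{s,t}$ has no
negative cycle, and then $d_{s+t}(u,v)$ is the distance from $u$ to $v$
in $\Hg_{s,t}$.

\noindent{\rm(ii)} Given $R$ and $n$ in binary, one can decide in
polynomial time whether $R^n$ is consistent and, if so, compute $d_n$.
The finite entries of $d_n$ have absolute value at most $N(n+1)W$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pumping of Paths in the Unfolded Constraint Graph}
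\label{sec:pumping}

This section shows that the distances $d_n$ are concave along an
arithmetic progression. Put
\[
c\eqdef N!,\qquad a\eqdef 2c,\qquad b\eqdef a+N^2c,\qquad p\eqdef b+2c.
\]
Let $n\geq p$ and let $\rho$ be a path in $\G^n$ between extremal
vertices $u$ and $v$. For each sign $\eps\in\{-,+\}$ we build a path
$\rho^\eps$ from $u$ to $v$ in $\G^{n+\eps c}$. We do so by moving
position $b$ to $b+\eps c$ while keeping position $a$ fixed.

\subsubsection{Cutting the path}

Cut $\rho$ at every visit to position $a$ or $b$. Each piece has its
ends at positions in $\{0,a,b,n\}$ and has no inner vertex at $a$ or
$b$. An edge changes the position by at most one, so every piece is of
one of three kinds:
\begin{itemize}
\item a {\em left piece} has both ends in $\{0,a\}$ and stays below $b$;
\item a {\em right piece} has both ends in $\{b,n\}$ and stays above $a$;
\item a {\em crossing} has one end at $a$, the other at $b$, and stays
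  in $[a,b]$.
\end{itemize}

\subsubsection{Pumping a crossing}

A {\em loop of span} $q$ is a path whose ends are copies of the same
variable, $q$ positions apart. Let $\gamma$ be a crossing. For
$0\leq j\leq N^2c$, let $w_j$ be the first vertex of $\gamma$ that is
$j$ positions away from its start. These vertices occur on $\gamma$ in
order. For each $0\leq i<Nc$, two of the $N+1$ vertices
$w_{iN},\dots,w_{iN+N}$ are copies of the same variable. They delimit a
loop that advances in the direction of $\gamma$ and has span in
$\{1,\dots,N\}$. Among these $Nc$ non-overlapping loops, at least $c$
have the same span $q$. Since $q$ divides $c$, we can select $c/q$ of
them, with total span exactly $c$.

Let $\gamma^-$ be $\gamma$ with the selected loops erased, and let
$\gamma^+$ be $\gamma$ with each selected loop traversed twice. In both
cases we shift the subpaths so that they join up and the end at position
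$a$ stays in place. Going from that end to the other, each selected loop
changes the shift by $\eps q$. So the end at $b$ moves to $b+\eps c$,
and every edge of $\gamma^\eps$ is an edge of $\gamma$ shifted by an
amount between $0$ and $\eps c$. Moreover,
$\omega(\gamma^-)+\omega(\gamma^+)=2\omega(\gamma)$.

\subsubsection{Reassembling the path}

To form $\rho^\eps$, keep the left pieces, shift the right pieces by
$\eps c$, and replace each crossing $\gamma$ by $\gamma^\eps$. Ends of
pieces at $0$ or $a$ stay in place, and ends at $b$ or $n$ move by
$\eps c$. Hence the new pieces join up into a path from $u$ to $v$.

We check that this path lies in $\G^{n+\eps c}$. For $\rho^+$ this is
immediate, as all shifts are in $[0,c]$. In $\rho^-$, the edge indices
lie in $[0,b]$ for left pieces, in $[a-c,n-c-1]$ for right pieces, and
in $[a-c-1,b]$ for crossings. All three intervals are contained in
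$[0,n-c-1]$, because $a>c$ and $b<n-c$. We have proved:

\begin{lemma}\label{lem:pump}{\bf (Pumping)}
Let $n\geq p$ and $u,v\in\x\cup\x'$. For every path $\rho$ from $u$ to
$v$ in $\G^n$, there are paths $\rho^-$ in $\G^{n-c}$ and $\rho^+$ in
$\G^{n+c}$, both from $u$ to $v$, such that
$\omega(\rho^-)+\omega(\rho^+)=2\omega(\rho)$.
\end{lemma}

Applied to a minimal path, the lemma gives $d_{n-c}+d_{n+c}\leq 2d_n$.
From now on we write $S\eqdef R^p$, and $D_m\eqdef d_{mp}$ whenever
$S^m$ is consistent.

\begin{corollary}\label{cor:concave}{\bf (Concavity)}
Let $S^M$ be consistent and let $u,v\in\x\cup\x'$. Then the sequence
$D_1(u,v),\dots,D_M(u,v)$ is either constantly $\infty$, or finite and
concave.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed Forms for Difference Bounds Relations}\label{sec:closed}

We build the closed form from two formulas. One describes all large
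powers of $S$ (Section~\ref{sec:large}), and the other describes all
powers of $R$ up to an exponential bound (Section~\ref{sec:small}).
Section~\ref{sec:assemble} puts them together.

\subsection{Encoding Large Powers}\label{sec:large}

The slope of a concave sequence may change late. For instance, the
relation
\[
x_1-x_1'\leq 1\;\wedge\;x_1-x_2'\leq W\;\wedge\;
x_2-x_2'\leq 0\;\wedge\;x_2-x_1'\leq 0
\]
has $d_n(x_1,x_1')=\min(n,W)$. We show that exponential delays like this
one are the worst possible. If $S$ is inconsistent, put $T\eqdef 0$.
Otherwise, put
\[
C\eqdef 3N\cdot\max\{\,|D_1(u,v)| : D_1(u,v)<\infty\,\},
\qquad T\eqdef 2C+2 .
\]

\begin{lemma}\label{lem:affine}{\bf (Stabilization)}
If $S^{T+1}$ is consistent, then all powers of $S$ are consistent, and
for every $\ell\geq 0$ the relation $S^{T+\ell}$ is defined by
\[
\psi(\ell,\x,\x')\;\eqdef\bigwedge_{D_1(u,v)<\infty}
u-v\leq D_T(u,v)+\ell\cdot\bigl(D_{T+1}(u,v)-D_T(u,v)\bigr).
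\]
\end{lemma}

The idea is to read one path in two compositions. A minimal path for
$S^2\circ S^m$ is also a path for $S^T\circ S$. By concavity, the slope
it exhibits at $m$, however large $m$ is, bounds the growth of its
weight from the very first step. A slope smaller than the one seen at
$T$ would gain $T-1$ units by then, more than the initial handicap of at
most $2C$.

\subsection{Encoding Small Powers}\label{sec:small}

Let $h$ be least with $2^h\geq p(T+1)$. Write $R^{2^j}$ as in
\eqref{eq:power}, or as {\bf false} if it is inconsistent, and define
\[
\begin{array}{l}
\beta(k,\x,\x')\;\eqdef\;
\exists k_0,\dots,k_{h-1},\z_0,\dots,\z_h\,.\;
k=\sum_{j<h}2^jk_j\;\wedge\;\z_0=\x\;\wedge\;\z_h=\x'\;\wedge\\[2mm]
\qquad\qquad\bigwedge_{j<h}\Bigl((k_j=0\wedge\z_{j+1}=\z_j)\;\vee\;
(k_j=1\wedge R^{2^j}(\z_j,\z_{j+1}))\Bigr).
\end{array}
\]
The $k_j$ are forced to be the binary digits of $k$. Thus
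$\beta(n,\x,\x')$ defines $R^n$ for $0\leq n<2^h$ and is false for every
other integer $n$.

\subsection{Assembling the Closed Form}\label{sec:assemble}

If $S^{T+1}$ is inconsistent, then $R^n$ is empty for all $n\geq 2^h$,
and we take $\widehat{R}\eqdef\beta$. Otherwise, we take
\[
\widehat{R}(k,\x,\x')\;\eqdef\;\beta(k,\x,\x')\;\vee\;
\exists\ell,r,\y\,.\;\ell\geq 0\wedge k=p(T+\ell)+r\wedge
\psi(\ell,\x,\y)\wedge\beta(r,\y,\x').
\]
For $k=n\geq 0$, each disjunct implies $R^n(\x,\x')$. Conversely, the
first disjunct covers every $n<pT$, and the second covers every
$n\geq pT$, by writing $n=p(T+\ell)+r$ with $0\leq r<p$.

As for complexity, $p=(N^2+4)\,N!$, and $C\leq 3N^2(p+1)W$ by
Lemma~\ref{lem:powers}(ii). Hence $h=O(N\log 2N+\log W)$. The
construction needs only the powers of $R$ with exponents $p$, $pT$,
$p(T+1)$ and $2^j$ for $j<h$. All of these exponents are at most $2^h$,
so Lemma~\ref{lem:powers}(ii) computes the powers in polynomial time.
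The formula has $O(N^2h)$ atoms. This proves:

\begin{theorem}\label{thm:db}
Given a DB relation $R$, one can compute in polynomial time an
existential Presburger formula $\widehat{R}(k,\x,\x')$ such that
$\widehat{R}(n,\x,\x')$ defines $R^n$ for all $n\geq 0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Octagonal Relations}\label{sec:oct}

\begin{definition}
A {\em literal} is a term $u$ or $-u$ with $u\in\x\cup\x'$. An {\em
octagonal relation} is a relation given by a finite conjunction of atoms
$e+f\leq\alpha$, where $e,f$ are literals, possibly equal, and
$\alpha\in\zed$.
\end{definition}

Introduce a fresh variable $[e]$ for each literal $e$. Replacing every
atom $e+f\leq\alpha$ of $R$ by
\begin{equation}\label{eq:double}
[e]-[-f]\leq\alpha\;\wedge\;[f]-[-e]\leq\alpha
\end{equation}
yields a DB relation $\overline{R}$ on $2N$ variables. We write its
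states as pairs $(\mu^+,\mu^-)$, which list the values of the $[x_i]$
and of the $[-x_i]$ respectively.

A run of $\overline{R}$ only provides a half-integer run of $R$.
However, a single integer step of $R$ at the beginning suffices to round
all the remaining steps, one after another.

\begin{lemma}\label{lem:oct}{\bf (Rounding)}
For every octagonal relation $R$ and every $n\geq 1$,
\[
R^n(\x,\x')\;\iff\;\exists\y\,.\;R(\x,\y)\wedge
\overline{R}^{\,n-1}\bigl((\y,-\y),(\x',-\x')\bigr).
\]
\end{lemma}

Apply Theorem~\ref{thm:db} to $\overline{R}$ and set
\begin{equation}\label{eq:oct}
\widehat{R}(k,\x,\x')\;\eqdef\;\exists\y\,.\;R(\x,\y)\wedge
\widehat{\overline{R}}\bigl(k-1,(\y,-\y),(\x',-\x')\bigr).
\end{equation}
Since $\overline{R}$ is computed from $R$ in polynomial time,
Lemma~\ref{lem:oct} gives the main theorem.

\begin{theorem}\label{thm:oct}
For every octagonal relation $R$, formula \eqref{eq:oct} is a closed
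form of $R$. It is an existential Presburger formula computable from $R$
in polynomial time, and so is the formula
$\exists k\geq 1\,.\,\widehat{R}$, which defines the transitive closure
of $R$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:concl}

Polynomial-time acceleration of octagonal relations follows from three
short lemmas: pumping, stabilization and rounding. Only the first looks
at the paths of a long unfolding, and it modifies a path just once. The
proof also shows that an exponential prefix and period do not prevent a
periodic description from yielding a small closed form, provided that
the residue is guessed in binary.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remaining Proofs from Section~\ref{sec:db}}

\proofof{Proposition~\ref{prop:db}}
Summing atoms along a path $\rho$ from $u$ to $v$ shows that $\phi$
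implies $u-v\leq\omega(\rho)$. In particular, a negative cycle makes
$\phi$ inconsistent. Suppose there is none, and let $\nu:U\to\zed$
satisfy $\nu(u)-\nu(v)\leq\dist(u,v)$ for all $u,v\in U$. For
$w\notin U$, the triangle inequality gives
\[
\max_{u\in U}\bigl(\nu(u)-\dist(u,w)\bigr)\;\leq\;
\min_{v\in U}\bigl(\nu(v)+\dist(w,v)\bigr).
\]
Any integer between these bounds extends $\nu$ to $U\cup\{w\}$ with the
same property. Repeating this step extends $\nu$ to a solution of
$\phi$, which proves the claim about projections. The cases
$U=\emptyset$ and $U=\{u,v\}$ give the claims about consistency and the
supremum. \qed

\proofof{Lemma~\ref{lem:powers}(ii)}
The bound on the entries holds because $\G^n$ has $N(n+1)$ vertices and
distances are attained by elementary paths. Compute $d_1$ from $\G^1$.
Then follow the binary expansion of $n$, using part (i) to pass from
$d_s$ to $d_{2s}$ or $d_{s+1}$. If some intermediate power is
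inconsistent, so is $R^n$, and we stop. This takes $O(\log n)$
shortest-path computations on graphs with $3N$ vertices and weights of
polynomial size. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remaining Proofs from Section~\ref{sec:pumping}}

\proofof{Corollary~\ref{cor:concave}}
Consider the values $d_n(u,v)$ for $n=p,p+c,p+2c,\dots,Mp$. They are
defined because $R^{Mp}$ is consistent. By Lemma~\ref{lem:pump}, the
neighbours of a finite value in this list are finite, so either all
values are finite or none is. In the first case, apply the lemma to a
minimal path at each inner term $n$. This gives
$d_{n-c}(u,v)+d_{n+c}(u,v)\leq 2d_n(u,v)$, so the list is concave. Since
$c$ divides $p$, the $D_m(u,v)$ form an equally spaced subsequence of
it. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remaining Proofs from Section~\ref{sec:closed}}

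\proofof{Lemma~\ref{lem:affine}}
Here $S$ is consistent, so $T=2C+2\geq 2$. Consider the graphs
$\Hg_{sp,tp}$ for all $s,t\geq 1$ such that $S^s$ and $S^t$ are
consistent. By Corollary~\ref{cor:concave}, they all have the same edges
and differ only in their weights. Let $\pi$ be an elementary path or
cycle in this common graph, and let $\omega_{s,t}(\pi)$ be its weight in
$\Hg_{sp,tp}$. Since $\pi$ has at most $3N$ edges,
$|\omega_{1,1}(\pi)|\leq C$.

Grouping the edges of $\pi$ by the conjunct they come from, we get
$\omega_{s,t}(\pi)=A(s)+B(t)$, where $A(s)$ is a sum of entries of $D_s$
and $B(t)$ is a sum of entries of $D_t$. By Corollary~\ref{cor:concave},
$A$ is concave, so $A(T)\leq A(1)+(T-1)(A(2)-A(1))$. Adding $B(1)$, we
obtain, for every $m\geq 1$ with $S^m$ consistent,
\begin{equation}\label{eq:key}
\omega_{T,1}(\pi)\;\leq\;
C+(T-1)\bigl(\omega_{2,m}(\pi)-\omega_{1,m}(\pi)\bigr).
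\end{equation}
We use this inequality twice, each time with Lemma~\ref{lem:powers}(i).

{\em All powers are consistent.} Otherwise, let $S^{m+2}$ be the first
inconsistent one, so $m\geq T$. There is an elementary cycle $\pi$ with
$\omega_{2,m}(\pi)\leq-1$. Since $S^{m+1}$ is consistent,
$\omega_{1,m}(\pi)\geq 0$. Then \eqref{eq:key} gives
$\omega_{T,1}(\pi)\leq C-(T-1)<0$, which contradicts the consistency of
$S^{T+1}$.

{\em The increments are constant from $T$ on.} Fix $u,v$ with
$D_1(u,v)<\infty$. Write $g(m)\eqdef D_m(u,v)$ and
$\Delta(m)\eqdef g(m+1)-g(m)$. Let $m+1\geq T$, and choose an elementary
path $\pi$ from $u$ to $v$ with $\omega_{2,m}(\pi)=g(m+2)$. We have
$\omega_{1,m}(\pi)\geq g(m+1)$ and $\omega_{T,1}(\pi)\geq g(T+1)$, so
\eqref{eq:key} gives
\[
g(T+1)\;\leq\;C+(T-1)\,\Delta(m+1).
\]
On the other hand, $g$ is concave, and $g(2)\geq-C$ because it is the
weight of an elementary path in $\Hg_{p,p}$. Hence
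\[
g(T+1)\;\geq\;g(2)+(T-1)\,\Delta(T)\;\geq\;-C+(T-1)\,\Delta(T).
\]
Together with concavity, these inequalities give
\[
0\;\leq\;\Delta(T)-\Delta(m+1)\;\leq\;\frac{2C}{T-1}\;<\;1 .
\]
The increments are integers, so $\Delta(m+1)=\Delta(T)$. Therefore
$g(T+\ell)=g(T)+\ell\,\Delta(T)$ for all $\ell\geq 0$. The infinite
entries of $D_1$ remain infinite by Corollary~\ref{cor:concave}, and the
lemma follows from \eqref{eq:power}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remaining Proofs from Section~\ref{sec:oct}}

\proofof{Lemma~\ref{lem:oct}}
If $\nu_0,\dots,\nu_n$ is a run of $R$, then the pairs $(\nu_t,-\nu_t)$
form a run of $\overline{R}$. This proves the implication from left to
right.

For the converse, let $\mu$ be a vector over $\frac12\zed$ and $\nu$ a
vector over $\zed$ of the same length. Let $\mu\triangleright\nu$ be
obtained by moving each non-integer coordinate of $\mu$ by $\frac12$
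toward the corresponding coordinate of $\nu$. This operation commutes
with negation, so it rounds the value of every literal in the same way.

We claim that if $\mu$ and $\nu$ both satisfy an atom $e+f\leq\alpha$,
then so does $\mu\triangleright\nu$. If both $e$ and $f$ are rounded up,
their new values are at most their values under $\nu$, and the atom
holds. Otherwise $e+f$ grows by at most $\frac12$. Its new value is then
an integer not exceeding $\alpha+\frac12$, and the atom holds again.

Now let $(\nu_0,\nu_1)\in R$, and let $(\mu_t^+,\mu_t^-)_{1\leq t\leq n}$
be a run of $\overline{R}$ from $(\nu_1,-\nu_1)$ to $(\nu',-\nu')$. Put
$\mu_t\eqdef\frac12(\mu_t^+-\mu_t^-)$, so that $\mu_1=\nu_1$ and
$\mu_n=\nu'$. Adding the two inequalities in \eqref{eq:double} shows
that $(\mu_t,\mu_{t+1})$ satisfies every atom of $R$, for $1\leq t<n$.
Define
\[
\nu_t\;\eqdef\;\mu_t\triangleright\nu_{t-1}\qquad(2\leq t\leq n).
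\]
This equation also holds for $t=1$, since $\mu_1=\nu_1$ is integral.
Hence, for $1\leq t<n$,
\[
(\nu_t,\nu_{t+1})\;=\;(\mu_t,\mu_{t+1})\triangleright(\nu_{t-1},\nu_t).
\]
By the claim and induction on $t$, the sequence $\nu_0,\dots,\nu_n$ is a
run of $R$. It ends in $\nu'$, because $\mu_n=\nu'$ is integral and is
not changed by rounding. \qed

\end{document}
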